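\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{On wandering orbits and surjunctive subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subshift is called surjunctive when its injective endomorphisms are all
surjective, and Moore when its surjective endomorphisms are all pre-injective.
Ceccherini-Silberstein, Coornaert, and Salo proved that the two properties
coincide for $\Z$-subshifts of finite type and described the subshifts that have
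them. We give a short self-contained proof of their theorem, based on one more
equivalent condition: there are only finitely many wandering orbits. When this
condition fails, a single construction produces an endomorphism and a one-sided
inverse for it, and this pair refutes both properties at once. We also recover
their description of injunctive subshifts of finite type.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By the pigeonhole principle, injectivity and surjectivity are the same thing for
a map from a finite set to itself. Part of this principle survives for cellular
automata. The Garden of Eden theorem of Moore~\cite{moore} and
Myhill~\cite{myhill} says that an endomorphism of a full shift is surjective
exactly when it is pre-injective, and the same is true on every irreducible
subshift of finite type~\cite{coven-paul}, \cite{fiorenzi}. Without
irreducibility, even an injective endomorphism can fail to be surjective, as an
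example of Weiss~\cite{weiss} shows. Ceccherini-Silberstein, Coornaert, and
Salo~\cite{ccs} recently determined the subshifts of finite type on which this
happens. The purpose of this note is to give a simpler proof of their result.

Let us recall the terminology. For a finite alphabet $A$, the space $A^{\Z}$
carries the product topology and the shift $\sigma$, given by
$\sigma(x)_i = x_{i+1}$. A \emph{subshift} is a closed set $X \subset A^{\Z}$
with $\sigma(X) = X$. It is \emph{of finite type} if it can be defined by
forbidding finitely many words. Its \emph{endomorphisms} are the continuous maps
$X \to X$ commuting with $\sigma$. Two points of $X$ are \emph{homoclinic} if
they differ in finitely many coordinates, and an endomorphism is
\emph{pre-injective} if it never identifies two distinct homoclinic points. The
subshift $X$ is called
\begin{itemize}
\item \emph{surjunctive} if its injective endomorphisms are
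surjective~\cite{gottschalk};
\item \emph{injunctive} if its surjective endomorphisms are injective;
\item \emph{Moore} if its surjective endomorphisms are pre-injective;
\item \emph{Myhill} if its pre-injective endomorphisms are surjective.
\end{itemize}
The remaining terms are defined in Section~\ref{sec:prelim}. In the following
statement, the equivalence of (a)--(e) is \cite[Theorem~1.1]{ccs}. Conditions
(f) and (g) are added here.

\begin{theorem}
\label{t:surj}
For a subshift of finite type $X \subset A^{\Z}$, these conditions are
equivalent:
\begin{enumerate}[\rm (a)]
\item $X$ is surjunctive;
\item $X$ is Moore;
\item all irreducible components of $X$ are extremal, and the infinite ones are
isolated;
\item the Cantor-Bendixson rank of $X$ is at most $2$, and the isolated infinite
irreducible components of $X$ together make up its perfect kernel;
\item $X = Z \sqcup Y$, where $Z$ and $Y$ are subshifts of finite type, $Z$ is
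non-wandering, and $Y$ is countable of Cantor-Bendixson rank at most $2$;
\item $X$ has only finitely many wandering orbits;
\item any endomorphisms $\tau,\tau'$ of $X$ with $\tau' \circ \tau = \Id_X$ also
satisfy $\tau \circ \tau' = \Id_X$.
\end{enumerate}
\end{theorem}

A Myhill subshift is surjunctive, so \cite[Corollary~1.2]{ccs} follows.

\begin{corollary}
Every Myhill subshift of finite type is Moore.
\end{corollary}

We also reprove the companion result \cite[Theorem~1.3]{ccs}.

\begin{theorem}
\label{t:inj}
For a subshift of finite type $X \subset A^{\Z}$, these conditions are
equivalent:
\begin{enumerate}[\rm (a)]
\item $X$ is injunctive;
\item all irreducible components of $X$ are finite and extremal;
\item $X$ is countable and its Cantor-Bendixson rank is at most $2$.
\end{enumerate}
\end{theorem}

The hard part of Theorem~\ref{t:surj} is to construct endomorphisms violating
(a) and (b) when (c) fails. In \cite[Sections~5--7]{ccs}, this is done with one
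construction for (a) and three others for (b), chosen according to the sizes of
the components and their positions in the poset. One of them deletes cycles from
a path and rests on a combinatorial lemma for selecting those cycles.

Here one construction covers all cases. Present $X$ by a graph, and cut the graph
in two so that a path can cross the cut at most once. Any rule that replaces the
words of radius $m$ around the crossing by words of radius $n$ with the same
endpoints defines an endomorphism, and composing rules composes endomorphisms. If
(f) fails, the cut can be chosen so that the number of these words tends to
infinity with the radius. There is then a rule that is injective but not
surjective. This rule and a left inverse of it refute (a), (b), and (g) together.
We never need to know what the rules are, or which components meet the cut.

Several ingredients come from earlier work. The idea of lengthening or shortening
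a path at a transition, while shifting the rest to make room, is taken from
\cite[Sections~5 and~6]{ccs}. Counting orbits to obtain (a) and (b) is done in
\cite[Section~7]{ccs} for each pair of components; we count all wandering orbits
at once. The basic facts on components and isolated points correspond to parts of
\cite[Section~3]{ccs}. The marker map of Section~\ref{sec:markers}, which is
needed only for Theorem~\ref{t:inj}, is that of \cite[Section~4]{ccs} with a
shorter verification; the marker method is due to Hedlund~\cite{hedlund} (see
also~\cite{blr}). Lemma~\ref{l:moore} and the use of periodic points in
Proposition~\ref{p:finite} are classical, and the choice of $m$ and $n$ is the
argument behind Dickson's lemma~\cite{dickson}. Graphs of the kind arising in
Theorem~\ref{t:inj}(b) appear in the work of Pavlov and
Schmieding~\cite{pavlov-schmieding} as graphs with no middle cycles. The only
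results we use without proof are the textbook facts stated in
Section~\ref{sec:prelim}.

After these preliminaries, Section~\ref{sec:components} describes the irreducible
components and draws the consequences of (f) for endomorphisms.
Section~\ref{sec:markers} deals with markers, and Section~\ref{sec:construction}
contains the main construction. Both theorems are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:examples} illustrates the construction
on two small graphs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Subshifts}
The points of a subshift $X$ are called \emph{configurations}, and $x_{[i,j]}$
stands for the word $x_i \cdots x_j$. By the Curtis-Hedlund-Lyndon theorem
\cite[Theorem~6.2.9]{lind-marcus}, a shift-commuting map $\tau$ between subshifts
is continuous if and only if, for some $r$, the letter $\tau(x)_0$ depends only
on $x_{[-r,r]}$. In particular, such maps preserve homoclinicity.

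A configuration, or its orbit, is \emph{wandering} if the configuration has a
neighborhood in $X$ whose translates under the powers of $\sigma$ are pairwise
disjoint. The other configurations form the set $\NW(X)$, which contains all
periodic ones. The subshift $X$ is \emph{non-wandering} if $\NW(X) = X$, and
\emph{irreducible} if it has a dense forward orbit.

When $X$ is of finite type, $\NW(X)$ has a finite partition into irreducible
subshifts (Proposition~\ref{p:components}). It is unique, because an irreducible
subshift of $\NW(X)$ lies in the piece containing its dense orbit. The pieces are
the \emph{irreducible components} of $X$. They are partially ordered by setting
$C \preceq C'$ if, for some $x \in X$, the cluster points of
$(\sigma^{-n}(x))_{n \geq 0}$ lie in $C$ and those of $(\sigma^{n}(x))_{n \geq 0}$
lie in $C'$. A component is \emph{extremal} if it is minimal or maximal, and
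\emph{isolated} if it is both.

\subsection{Directed graphs}
Our graphs are finite and directed, with loops and multiple edges allowed. An
edge $e$ starts at the vertex $s(e)$ and ends at the vertex $t(e)$. A \emph{path}
is a finite or infinite sequence of edges, each starting where the previous one
ends. Its \emph{length} is its number of edges. A \emph{cycle} at $v$ is a path
of positive length from $v$ to $v$. It is a \emph{first-return} cycle if it does
not visit $v$ in between. Every cycle at $v$ factors uniquely into first-return
cycles.

An edge is \emph{transient} if it lies on no cycle. Such an edge occurs at most
once in any path. The \emph{path-components} of a graph are its maximal strongly
connected subgraphs having at least one edge. They are pairwise disjoint, and
their edges are exactly the non-transient ones.

The bi-infinite paths of a graph $G$ form a subshift of finite type $X_G$, the
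\emph{edge subshift} of $G$. The graph is \emph{essential} if every vertex has an
incoming and an outgoing edge, so that every path extends to a configuration.
Every subshift of finite type is topologically conjugate to the edge subshift of
an essential graph, and being of finite type is a conjugacy invariant
\cite[Theorems~2.1.10 and~2.3.2, Proposition~2.2.10]{lind-marcus}.

If $K$ is strongly connected and has an edge, the Perron-Frobenius theorem
\cite[Theorem~4.2.3]{lind-marcus} provides $\lambda > 0$ and a positive function
$\rho$ on the vertices of $K$ such that
\begin{equation}
\label{e:pf}
\sum_{e \,:\, s(e) = v} \rho(t(e)) = \lambda \rho(v)
\quad \text{for every vertex } v.
\end{equation}

\subsection{Cantor-Bendixson rank}
For a compact metrizable space $X$, let $X'$ be the set of its non-isolated
points. The space is \emph{perfect} if $X' = X$. Iterating $X \mapsto X'$
transfinitely, one reaches a perfect set, the \emph{perfect kernel} of $X$. The
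number of steps needed is the \emph{Cantor-Bendixson rank}. Thus the rank is at
most $2$ if and only if $X''$ is perfect, and $X''$ is then the perfect kernel.
The complement of the perfect kernel is countable, and a non-empty perfect
compact metrizable space is uncountable \cite[Section~6]{kechris}.

\section{Irreducible components and wandering orbits}
\label{sec:components}

All the conditions in Theorems~\ref{t:surj} and~\ref{t:inj} are invariant under
conjugacy. From now on, we therefore assume that $X = X_G$ for an essential graph
$G$. For an edge $e$, we write $[e] \coloneqq \{x \in X : x_0 = e\}$. This set is
compact and open.

\subsection{Components of an edge subshift}

\begin{proposition}
\label{p:components}
The subshift $X$ has the following properties.
\begin{enumerate}[\rm (i)]
\item A configuration is wandering if and only if it contains a transient edge.
The irreducible components of $X$ are the subshifts $X_K$, where $K$ runs over
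the path-components of $G$. Periodic configurations are dense in each of them.
\item The component $X_K$ is maximal (resp.\ minimal) if and only if no transient
edge starts (resp.\ ends) in $K$.
\item If $X_K$ is finite, then $K$ is a simple cycle. If $X_K$ is infinite, then
it is perfect and there are two distinct first-return cycles at every vertex of
$K$.
\item There are finitely many wandering orbits if and only if $[e]$ is finite for
every transient edge $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $e$ is transient, the translates of $[e]$ are pairwise disjoint, so every
configuration containing $e$ is wandering. Every other configuration lies in
exactly one $X_K$. As $K$ is strongly connected, each of its finite paths is part
of a cycle, and some right-infinite path contains them all. So $X_K$ has dense
periodic configurations and is irreducible. This gives (i).

A configuration contains finitely many transient edges, so each of its two tails
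eventually stays in a path-component. Hence $X_K \preceq X_L$ if and only if some
path leads from $K$ to $L$. If $L \neq K$, such a path leaves $K$ by a transient
edge. Conversely, an infinite path that leaves $K$ by a transient edge never
returns, so it ends up in some $L \neq K$. This proves (ii) for maximality, and
minimality is symmetric.

If every vertex of $K$ has just one outgoing edge in $K$, then $K$ is a simple
cycle and $X_K$ is finite. Otherwise some vertex $u$ has two outgoing edges in
$K$. Every finite path in $K$ can be continued to $u$ and then in two ways, so
$X_K$ is perfect, hence infinite. Given a vertex $v$ of $K$, follow a shortest
path from $v$ to $u$, then either of the two edges, then a shortest path back to
$v$. This gives two distinct first-return cycles and proves (iii).

Each wandering orbit meets some $[e]$ with $e$ transient, and it meets each such
set at most once. These sets consist of wandering configurations, so (iv)
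follows.
\end{proof}

\subsection{Endomorphisms and wandering orbits}

The next lemma is well known; see \cite{coven-paul}, \cite{fiorenzi}, or
\cite[Theorem~8.1.16]{lind-marcus}. We include a proof, which uses the Markov
chain of Parry~\cite{parry}.

\begin{lemma}
\label{l:moore}
If $K$ is a path-component of $G$, then $X_K$ is Moore.
\end{lemma}

\begin{proof}
Let $\tau$ be a surjective endomorphism of $X_K$, and choose $r \geq 1$ such that
$\tau(x)_0$ depends only on $x_{[-r,r]}$. For each $n \geq 1$, it induces a
surjection from the paths of length $n + 2r$ in $K$ onto those of length $n$.
Suppose that $\tau$ identifies two distinct configurations that agree outside
$[-k,k]$. Let $w$ and $w'$ be their restrictions to $[-k-2r,k+2r]$, named so that
$w'$ precedes $w$ lexicographically. Replacing an occurrence of $w$ by $w'$ in a
path gives a lexicographically smaller path with the same image. So the least
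preimage of any path avoids $w$. Writing $N_n$ for the number of paths of length
$n$ in $K$, and $N_n^w$ for the number of those avoiding $w$, we get
\begin{equation}
\label{e:count}
N_n \leq N^w_{n+2r}.
\end{equation}

Take $\lambda$ and $\rho$ as in \eqref{e:pf}. Consider the random walk on $K$
that starts at a uniformly chosen vertex and, when at $s(e)$, follows the edge
$e$ with probability $\rho(t(e))/(\lambda\rho(s(e)))$. The product of these
probabilities along a path telescopes. So there is a constant $c$ such that every
path of length $n$ has probability between $c^{-1}\lambda^{-n}$ and
$c\lambda^{-n}$. In particular, $N_n \geq c^{-1}\lambda^n$. From any vertex, the
walk traverses $w$ within a bounded number of steps with probability bounded away
from $0$. The probability of avoiding $w$ for $n$ steps therefore tends to $0$,
and $N_n^w = o(\lambda^n)$. This contradicts \eqref{e:count}.
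\end{proof}

\begin{proposition}
\label{p:finite}
Suppose that $X$ has finitely many wandering orbits. Then $X$ is surjunctive and
Moore. If, in addition, all its irreducible components are finite, then $X$ is
injunctive.
\end{proposition}

\begin{proof}
Put $\Omega \coloneqq \NW(X)$ and $W \coloneqq X \setminus \Omega$, and let $\tau$
be an endomorphism of $X$. It maps orbits onto orbits. As $\Omega$ is the closure
of the set of periodic configurations, we have $\tau(\Omega) \subset \Omega$.

Assume that $\tau$ is injective. It permutes each of the finite sets
$\{x \in X : \sigma^n(x) = x\}$, $n \geq 1$, so the compact set $\tau(\Omega)$ is
all of $\Omega$. By injectivity, $\tau$ sends distinct wandering orbits to
distinct wandering orbits. There are finitely many of them, so $\tau(W) = W$.
Thus $\tau$ is surjective.

Assume now that $\tau$ is surjective. Every wandering orbit is the image of a
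wandering orbit, so by finiteness $\tau$ permutes these orbits. None of them is
periodic, so $\tau$ restricts to a bijection of $W$. It follows that
$\tau(\Omega) = \Omega$. Each irreducible component has a dense orbit and is
therefore mapped into a single component. The resulting self-map of the finite
set of components is onto, hence a permutation, and each component is mapped onto
the corresponding one. Choose $k \geq 1$ with $\tau^k(C) = C$ for every component
$C$.

If $x \neq y$ and $\tau(x) = \tau(y)$, then by the above $x$ and $y$ lie in the
same component $C$. They are identified by the surjective endomorphism
$\tau^k|_C$ of $C$. Hence $C$ is infinite and, by Lemma~\ref{l:moore}, $x$ and
$y$ are not homoclinic.
\end{proof}

\section{Markers}
\label{sec:markers}

This section is not used in the proof of Theorem~\ref{t:surj}.

\begin{proposition}
\label{p:markers}
If $X$ has an infinite irreducible component, then $X$ is not injunctive.
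\end{proposition}

\begin{proof}
Let $a$ and $b$ be distinct first-return cycles at a vertex $v$
(Proposition~\ref{p:components}(iii)). Call
\[
w_0 \coloneqq aababb \quad \text{and} \quad w_1 \coloneqq aabbab
\]
\emph{markers}. They are distinct cycles at $v$ of equal length. Two occurrences
of markers at different positions never overlap. Otherwise, cutting at the visits
to $v$, we would find a non-empty proper suffix of a marker that is also a prefix
of a marker, as words in $a$ and $b$. It ends with $b$, so as a prefix it must
begin with $aa$. But $aa$ occurs only at the start of a marker. Consequently,
exchanging markers for markers in a configuration gives a configuration whose
markers are in exactly the same positions.

Define $\tau(x)$ by simultaneously replacing each $w_p$ in $x$ that is
immediately followed by a marker $w_q$ with $w_{p+q}$, where indices are taken
modulo $2$. This is a local rule, so $\tau$ is an endomorphism. Consider a maximal
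run of adjacent markers, with indices $(p_j)_{j \in J}$ for an interval
$J \subset \Z$. There $\tau$ replaces $p_j$ by $p_j + p_{j+1}$, and leaves the
last index unchanged if there is one. This self-map of $(\Z/2\Z)^J$ is onto: give
the last index its required value, or fix any one index if there is no last one,
and solve for the others in turn. Doing this in every run shows that $\tau$ is
surjective. It is not injective, since it identifies $\cdots w_0 . w_0 \cdots$
and $\cdots w_1 . w_1 \cdots$.
\end{proof}

\section{Construction of \texorpdfstring{$\tau_\varphi$}{tau}}
\label{sec:construction}

\begin{proposition}
\label{p:infinite}
Suppose that $X$ has infinitely many wandering orbits. Then there are
endomorphisms $\tau$ and $\tau'$ of $X$ such that $\tau' \circ \tau = \Id_X$,
while $\tau$ is not surjective and $\tau'$ is not pre-injective.
\end{proposition}

\begin{proof}
We proceed in four steps.

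\medskip\noindent
\textbf{Step 1.}
By Proposition~\ref{p:components}(iv), there is a transient edge $e$ such that
$[e]$ is infinite. Let $U$ consist of $s(e)$ and all vertices from which a path
leads to $s(e)$. Call an edge an \emph{exit} if it starts in $U$ and ends outside
$U$. Since $e$ is transient, it is an exit. No edge enters $U$ from outside.
Hence a configuration either contains exactly one exit, or stays in $U$, or stays
outside $U$.

For $n \geq 0$, let $P_n$ be the set of paths of length $2n+1$ whose middle edge
is an exit. We number their edges from $-n$ to $n$. Any finitely many distinct
configurations in $[e]$ have distinct restrictions to $[-n,n]$ for all large $n$.
Therefore $|P_n| \to \infty$.

\medskip\noindent
\textbf{Step 2.}
Let $m,n \geq 0$. Call a map $\varphi \colon P_m \to P_n$ a \emph{rule} if it
preserves the initial and the terminal vertex of every path. A rule defines a map
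$\tau_\varphi \colon X \to X$ as follows. If $x$ has an exit at position $i$,
write $x = y\,p\,z$ with $p = x_{[i-m,i+m]}$ and set
\[
\tau_\varphi(x) \coloneqq y\,\varphi(p)\,z,
\]
placed so that the exit is again at position $i$. If $x$ stays in $U$, set
$\tau_\varphi(x) \coloneqq \sigma^{n-m}(x)$. If $x$ stays outside $U$, set
$\tau_\varphi(x) \coloneqq \sigma^{m-n}(x)$.

This map commutes with $\sigma$. In all three cases, we have
\[
\tau_\varphi(x)_0 =
\begin{cases}
\varphi(x_{[i-m,i+m]})_{-i} & \text{if $x_i$ is an exit and } |i| \leq n,\\
x_{n-m} & \text{if $x_{[-n,n]}$ has no exit and } s(x_0) \in U,\\
x_{m-n} & \text{if $x_{[-n,n]}$ has no exit and } s(x_0) \notin U.
\end{cases}
\]
This depends only on $x_{[-m-n,m+n]}$, so $\tau_\varphi$ is an endomorphism.
Directly from the definition, identity rules give $\Id_X$, and
\begin{equation}
\label{e:compose}
\tau_\psi \circ \tau_\varphi = \tau_{\psi \circ \varphi}
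\end{equation}
for composable rules $\varphi$ and $\psi$. If $m = n$, the tails do not move, so
$\tau_\varphi(x)$ is homoclinic to $x$.

\medskip\noindent
\textbf{Step 3.}
Let $P_n(u,v)$ be the set of paths in $P_n$ that go from $u$ to $v$. Every
sequence of non-negative integers has a subsequence that is either constant, or
positive and strictly increasing. Extract such subsequences of
$(|P_n(u,v)|)_{n \geq 0}$ successively for the finitely many pairs $(u,v)$. The
first two remaining indices $m < n$ satisfy, for every pair $(u,v)$,
\[
|P_m(u,v)| = |P_n(u,v)| \quad \text{or} \quad 0 < |P_m(u,v)| < |P_n(u,v)|.
\]
The second alternative occurs for at least one pair, by Step~1. In either
alternative, there is an injection $P_m(u,v) \to P_n(u,v)$ that has a left
inverse. Putting these maps together, we obtain rules
$\varphi \colon P_m \to P_n$ and $\psi \colon P_n \to P_m$ such that
$\psi \circ \varphi$ is the identity and $\varphi$ is not surjective.

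\medskip\noindent
\textbf{Step 4.}
Put $\tau \coloneqq \tau_\varphi$ and $\tau' \coloneqq \tau_\psi$. By
\eqref{e:compose}, we have $\tau' \circ \tau = \Id_X$. As $G$ is essential, there
is a configuration $x$ with $x_{[-n,n]} \in P_n \setminus \varphi(P_m)$. By the
definition of $\tau_\varphi$, it does not belong to $\tau(X)$. So $\tau$ is not
surjective, and
\[
x' \coloneqq \tau(\tau'(x)) = \tau_{\varphi \circ \psi}(x)
\]
differs from $x$. Since $\varphi \circ \psi$ maps $P_n$ to itself, $x'$ is
homoclinic to $x$. Finally $\tau'(x') = \tau'(x)$, so $\tau'$ is not
pre-injective.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{t:surj}}
We first show that (a), (b), and (g) are each equivalent to (f). We then prove
(f) $\implies$ (c) $\implies$ (d) $\implies$ (e) $\implies$ (f).

\begin{proof}[Proof of the equivalence of {\rm (a), (b), (f),} and {\rm (g)}]
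By Proposition~\ref{p:finite}, (f) implies (a) and (b). Also (a) implies (g): if
$\tau' \circ \tau = \Id_X$, then $\tau$ is injective, hence bijective, and $\tau'$
is its inverse. If (f) fails, take $\tau$ and $\tau'$ from
Proposition~\ref{p:infinite}. Then $\tau$ is injective but not surjective,
$\tau'$ is surjective but not pre-injective, and $\tau \circ \tau' \neq \Id_X$.
So (a), (b), and (g) all fail.
\end{proof}

\begin{proof}[Proof of {\rm (f)} $\implies$ {\rm (c)}]
We use parts (ii)--(iv) of Proposition~\ref{p:components}. Suppose that $X_K$ is
not extremal. Then a transient edge $e$ ends in $K$ and a transient edge $e'$
starts in $K$. There are arbitrarily long paths from $t(e)$ to $s(e')$. So $e'$
occurs at arbitrarily distant positions in configurations of $[e]$, and $[e]$ is
infinite.

Suppose that $X_K$ is infinite and not isolated. Then a transient edge $e$ starts
or ends at a vertex $v$ of $K$. Concatenations of two distinct first-return
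cycles at $v$ give infinitely many ways of extending $e$ on that side, so $[e]$
is again infinite. In both cases (f) fails.
\end{proof}

\begin{proof}[Proof of {\rm (c)} $\implies$ {\rm (d)}]
Let $x$ be wandering, and let $x_i$ and $x_j$ be its first and last transient
edges. The part of $x$ before position $i$ lies in a path-component $K$, in which
$x_i$ starts. So $X_K$ is not maximal, and by (c) it is minimal and finite. By
Proposition~\ref{p:components}, $K$ is a simple cycle and no other edge of $G$
ends in $K$. There is thus only one left-infinite path ending at $s(x_i)$.
Symmetrically, only one right-infinite path starts at $t(x_j)$. Hence $x$ is
determined by $x_{[i,j]}$ and is an isolated point of $X$.

Let $Z$ be the union of the infinite components. It is perfect, and we have just
shown that $Z \subset X' \subset \NW(X)$. As $\NW(X) \setminus Z$ is finite, we
get $X'' = Z$. So the rank is at most $2$ and $Z$ is the perfect kernel. The
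components making up $Z$ are isolated by (c).
\end{proof}

\begin{proof}[Proof of {\rm (d)} $\implies$ {\rm (e)}]
Let $Z$ be the perfect kernel and put $Y \coloneqq X \setminus Z$, a countable
set. By (d), $Z$ is a union of isolated components, so it is non-wandering. By
Proposition~\ref{p:components}(ii), no edge joins the corresponding
path-components to the rest of $G$. Thus $Z$ and $Y$ are the edge subshifts of two
disjoint subgraphs. They are of finite type and open in $X$, and
$Y'' = Y \cap X'' = Y \cap Z = \varnothing$.
\end{proof}

\begin{proof}[Proof of {\rm (e)} $\implies$ {\rm (f)}]
Since $Y$ is countable of rank at most $2$, we have $Y'' = \varnothing$. By
compactness $Y'$ is finite, and being shift-invariant it consists of periodic
configurations. Let $e$ be a transient edge. All configurations in $[e]$ are
wandering, so $[e]$ meets neither $Z$ nor $Y'$. It is therefore a compact set of
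isolated points of $Y$, hence finite. Proposition~\ref{p:components}(iv) now gives
(f).
\end{proof}

\subsection{Proof of Theorem~\ref{t:inj}}

\begin{proof}[Proof of {\rm (a)} $\iff$ {\rm (b)}]
If $X$ is injunctive, its components are finite by Proposition~\ref{p:markers}.
It is also Moore, so they are extremal by Theorem~\ref{t:surj}. Conversely, under
(b), Theorem~\ref{t:surj} shows that $X$ has finitely many wandering orbits. So
$X$ is injunctive by Proposition~\ref{p:finite}.
\end{proof}

\begin{proof}[Proof of {\rm (b)} $\iff$ {\rm (c)}]
Infinite components are perfect, hence uncountable. So each of (b) and (c) forces
all components to be finite. In that case, (b) is condition (c) of
Theorem~\ref{t:surj}, and (c) is condition (d) of that theorem.
\end{proof}

\section{Examples}
\label{sec:examples}

The two examples below show the two ways in which condition (c) of
Theorem~\ref{t:surj} can fail. In both, the construction of
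Section~\ref{sec:construction} applies with $U = \{u\}$.

\begin{example}[A component that is not extremal]
Take vertices $u,v,w$ carrying loops $a,b,c$ respectively, an edge $e$ from $u$ to
$v$, and an edge $f$ from $v$ to $w$. This is an edge presentation of the example
of Weiss~\cite{weiss}; compare \cite[Example~8.7]{ccs}. We have
\[
P_1 = \{aeb,\ aef\} \quad \text{and} \quad P_2 = \{aaebb,\ aaebf,\ aaefc\}.
\]
Let $\varphi(aeb) = aaebb$ and $\varphi(aef) = aaebf$. The rule $\psi$ is then
forced. On the orbits of the configurations $\cdots aa\,e\,b^k f\,cc \cdots$,
$k \geq 0$, the map $\tau_\varphi$ acts by $k \mapsto k+1$ and $\tau_\psi$ acts by
$k \mapsto \max(k-1,0)$.
\end{example}

\begin{example}[Infinite components that are not isolated]
Take a vertex $u$ with two loops $a,b$, a vertex $v$ with two loops $c,d$, and an
edge $e$ from $u$ to $v$. Then $P_0 = \{e\}$ and $P_1 = \{aec,aed,bec,bed\}$. With
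$\varphi(e) = aec$, the map $\tau_\varphi$ inserts $a$ before $e$ and $c$ after
it. The map $\tau_\psi$ erases the two neighbors of $e$.
\end{example}

\end{document}
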